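\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\yyy}{\mathbf{y}}
\newcommand{\eee}{\mathbf{e}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

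\begin{document}

\title{Splines and diagonal coinvariants of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W=G(\ell,1,n)$ with $\ell\geq2$. We use congruences of Goresky--Kottwitz--MacPherson type to define a quotient of the diagonal superspace coinvariant ring of $W$, and we find an explicit basis and the triply graded character of this quotient. The result is a wreath product counterpart of the combinatorics of the Delta Conjecture. In type B, the part of fermionic degree $k$ has dimension $\binom nk(2n-2k+1)^n$. As an application, we prove Stump's conjecture that the $q,t$-Catalan number of $W$ specializes to $\binom{2n}{n}$, and we give lattice path statistics which compute it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

The coinvariant algebra of the symmetric group $\symm_n$ presents the cohomology of the flag variety. It is the first of several rings attached to the Delta Conjecture \cite{HRW}. The orbit harmonics rings $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS} model that conjecture at $t=0$, and they present the cohomology of the spaces $X_{n,k}$ of spanning line configurations \cite{PR}. Zabrocki \cite{Zabrocki} proposed a model with both parameters $q$ and $t$, namely the $\symm_n$-coinvariant quotient of
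\begin{equation}
\Omega_n:=\CC[x_1,\dots,x_n,y_1,\dots,y_n]\otimes\wedge\{\theta_1,\dots,\theta_n\}.
\end{equation}
A basic problem is to carry this theory over to other reflection groups.

We take up this problem for the wreath products $W=G(\ell,1,n)$, where $\ell\geq2$ throughout. The case $\ell=2$ is the Weyl group of types B and C. The group $W$ acts on $\Omega_n$ by permuting subscripts and by $(x_i,y_i,\theta_i)\mapsto(\omega x_i,\omega^{-1}y_i,\omega\theta_i)$ for $\omega^\ell=1$. Let $I_W\subseteq\Omega_n$ be the ideal generated by the invariants with zero constant term.

Our point of departure is the work of Chou, Matsumura, and Rhoades \cite{CMR}. They realize the equivariant cohomology of $X_{n,k}$ as a free module of tuples of polynomials, and they ask for a description of this module by congruences in the style of \cite{GKM}. We go in the opposite direction: the congruences are our definition, and the work lies in proving freeness.

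\begin{defn}
\label{def:ring}
For $1\leq i\leq n$ and $1\leq i<j\leq n$, respectively, define ideals of $\Omega_n$ by
\[
\dd_{0i}:=(x_i^\ell,\ y_i^\ell,\ x_iy_i,\ x_i^{\ell-1}\theta_i,\ y_i\theta_i),\qquad
\dd_{ij}:=\bigcap_{\omega^\ell=1}(x_i-\omega x_j,\ y_i-\omega^{-1}y_j,\ \theta_i-\omega\theta_j).
\]
A \emph{spline} is a tuple $(\psi_0,\psi_1,\dots,\psi_n)$ of elements of $\Omega_n$ with $\psi_0=0$ and $\psi_i-\psi_j\in\dd_{ij}$ for all $0\leq i<j\leq n$. Let $K_W$ be the ideal consisting of the sums $\psi_1+\cdots+\psi_n$ over all splines, and put
\[
R_W:=\Omega_n/K_W.
\]
\end{defn}

The invariant ring is generated by the power sums $\sum_if(x_i,y_i,\theta_i)$, where $f$ is a nonconstant invariant monomial for the cyclic group. Each of these comes from a spline, so $R_W$ is a triply graded $W$-equivariant quotient of $\Omega_n/I_W$. With the $x$-variables alone, Definition~\ref{def:ring} returns the classical coinvariant algebra. Write $R_W^k$ for the part of $R_W$ of $\theta$-degree $k$.

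With one set of commuting variables, the wreath product theory is well developed. Chan and Rhoades \cite{CR} constructed analogues of $R_{n,k}$, and the superspace coinvariant ring was determined in \cite{Bhattacharya,BR,BCJLR}. With two sets, Haiman \cite{Haiman94} found that the full coinvariant ring is too large: in type $B_4$ its part of $\theta$-degree zero has dimension $9^4+1$ rather than $9^4$. He conjectured that it has a well-behaved quotient. Gordon \cite{Gordon} built such a quotient from a rational Cherednik algebra, and Griffeth \cite{Griffeth} built one of dimension $(\ell n+\ell-1)^n$ for all $\ell$. These constructions give the character in the single grading $\deg_x-\deg_y$. We know of no earlier combinatorial formula which separates $q$ from $t$ for such a quotient.

Our main result requires some notation. Put $z_i:=x_iy_i$ and $z_0:=0$. For $a\in\ZZ$ let
\[
m(a,0):=\begin{cases}x^a&a\geq0,\\ y^{-a}&a<0,\end{cases}\qquad m(a,1):=m(a-1,0)\cdot\theta .
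\]
A \emph{state} is a pair $s=(a,b)\in\ZZ^n\times\{0,1\}^n$. Its monomial $m_s$ is the product of the $m(a_i,b_i)$, the $i^{th}$ factor being written in $x_i,y_i,\theta_i$. Let $\wt(s)$ be the degree of $m_s$, recorded as a monomial in $q,t,u$ for $x,y,\theta$. An index $i$ is a \emph{boson} if $b_i=0$ and a \emph{fermion} if $b_i=1$.

Fix distinct real numbers $\epsilon_1,\dots,\epsilon_n\in(0,1)$ and set $w_i:=a_i+\epsilon_i$. A state determines closed intervals
\begin{equation}
\label{eq:intervals}
U_0:=[1,\ell],\qquad U_i:=[w_i,w_i+\ell]\ \text{ for a boson},\qquad U_i:=\{w_i\}\ \text{ for a fermion}.
\end{equation}
Let $\Gamma_s$ be the graph on $\{0,1,\dots,n\}$ in which $i$ and $j$ are adjacent when $U_i\cap U_j\neq\varnothing$ and $i,j$ are not both fermions. Order its vertices as follows: first $0$, then the bosons with $a_i\geq0$ from left to right, then the bosons with $a_i<0$ from right to left, then the fermions from left to right. Let $\nu(i,1),\dots,\nu(i,d_i)$ be the neighbors of $i$ which precede $i$, where $d_i=d_i(s)$.

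\begin{theorem}
\label{thm:main}
The polynomials
\[
m_s\cdot\prod_{i=1}^n\prod_{c=1}^{c_i}(z_i-z_{\nu(i,c)}),\qquad\text{$s$ a state and $0\leq c_i<d_i(s)$ for all $i$,}
\]
descend to a basis of $R_W$. Consequently
\begin{equation}
\Hilb(R_W;q,t,u)=\sum_s\wt(s)\prod_{i=1}^n[d_i(s)]_{qt}.
\end{equation}
For $0\leq k\leq n$ we have
\begin{equation}
\label{eq:dimension}
\dim R_W^k=\binom nk\big(\ell(n-k)+\ell-1\big)^n .
\end{equation}
\end{theorem}

Theorem~\ref{thm:character} upgrades this to the triply graded character. In type B, the ring $R_W^0$ has the singly graded character predicted by Haiman (Corollary~\ref{cor:haiman}), and the part of $R_W$ of $y$-degree zero is the entire superspace coinvariant ring (Corollary~\ref{cor:faces}). Thus $R_W$ joins the two lines of work described above.

Our second result concerns the coinvariant ring itself. Let $\det$ be the determinant character of $W$ on the span of the $x_i$. The \emph{$q,t$-Catalan number} $\Cat(W;q,t)$ of Stump \cite{Stump} is the Hilbert series of the $\det$-isotypic part of $\CC[\xxx,\yyy]/(\CC[\xxx,\yyy]^W_+)$. For $\symm_n$ it is the Garsia--Haiman $q,t$-Catalan number \cite{Haiman02}. Stump conjectured that $\Cat(W;1,1)$ is the Coxeter--Catalan number, which for our groups is $\binom{2n}n$, and asked for statistics computing $\Cat(W;q,t)$. Cherednik algebras give the conjectured value as a lower bound \cite{Gordon,GG}.

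Let $\mathcal P_n$ be the set of integer sequences $\pi=(\pi_1,\dots,\pi_n)$ with $\pi_1\leq0$, $\pi_{i+1}\leq\pi_i+1$, and $\pi_n\geq-1$. Equivalently, the numbers $i-1-\pi_i$ increase weakly and lie between $0$ and $n$. So $\mathcal P_n$ encodes the $\binom{2n}n$ lattice paths in an $n\times n$ square. Define
\begin{gather*}
\area^+(\pi):=\sum_{\pi_i\geq0}(\ell\pi_i+1),\qquad \area^-(\pi):=\sum_{\pi_i<0}|\ell\pi_i+1|,\\
\dinv(\pi):=\#\{i<j\,:\,\pi_i-\pi_j\in\{0,1\}\}.
\end{gather*}

\begin{theorem}
\label{thm:catalan}
For $W=G(\ell,1,n)$ with $\ell\geq2$ we have
\begin{equation}
\Cat(W;q,t)=\sum_{\pi\in\mathcal P_n}q^{\area^+(\pi)+\dinv(\pi)}\,t^{\area^-(\pi)+\dinv(\pi)}.
\end{equation}
In particular, $\Cat(W;1,1)=\binom{2n}n$.
\end{theorem}

To prove Theorem~\ref{thm:main} we place the splines in a complex of Solomon--Terao type \cite{ST} and filter this complex by states. The subquotient attached to $s$ turns out to be a Koszul complex built from the graph $\Gamma_s$. The difficulty is to lift its elements, and a depth argument reduces this to a calculation involving at most three indices.

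Several ingredients have precedents. The filtration is modeled on the descent order of Carlsson and Oblomkov \cite{CO}, who found a basis of the diagonal coinvariants of $\symm_n$; see also \cite{Turner}. The numbers $d_i$ are analogues of the schedules in \cite{HS,Sergel}. Lifting by a depth argument appears in \cite{Haiman01}, and a reduction to rank two for graph cohomology appears in \cite{GZ}. Solomon--Terao algebras were applied to superspace in \cite{ACKMR}. We work over the products $z_i=x_iy_i$, the classical limits of the Dunkl--Opdam operators, and this keeps all three gradings visible.

For an example, take $W=B_2$ and $\epsilon_1<\epsilon_2$. The spaces $R_W^0,R_W^1,R_W^2$ have dimensions $25,18,1$. Among the states with no fermions and $a_1+a_2=0$, only $a=(0,0)$, $(1,-1)$, and $(-1,1)$ contribute. They give the basis elements
\[
1,\ z_2;\qquad x_1y_2,\ x_1y_2z_2;\qquad y_1x_2.
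\]
The six sequences $(0,1),(0,0),(0,-1),(-1,-1),(-2,-1),(-1,0)$ in $\mathcal P_2$ give
\[
\Cat(B_2;q,t)=q^4+q^3t+q^2t^2+qt^3+t^4+qt .
\]

{\bf Section~\ref{sec:Background}} collects facts about commutative algebra and splines on graphs. {\bf Section~\ref{sec:Filtration}} constructs the filtration and the basis. {\bf Section~\ref{sec:Characters}} computes characters and dimensions. {\bf Section~\ref{sec:Catalan}} proves Theorem~\ref{thm:catalan}, and {\bf Section~\ref{sec:Conclusion}} lists questions that we leave open.

\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
We write $[n]:=\{1,\dots,n\}$ and $[d]_q:=1+q+\cdots+q^{d-1}$. For $d,k\geq0$, the generating function for $k$-element multisets drawn from $\{0,\dots,d-1\}$, counted by their sums, is
\[
\qbin{d+k-1}{k}_q:=\prod_{j=1}^k\frac{1-q^{d+j-1}}{1-q^j}.
\]

Let $\Gamma$ be a graph on $\{0,1,\dots,n\}$. An \emph{elimination order} is a total order on the vertices, beginning with $0$, in which the earlier neighbors of each vertex form a clique. We use the notation $d_i$ and $\nu(i,c)$ for any such order.

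The order on $\Gamma_s$ in Section~\ref{sec:Introduction} is an elimination order, since the intervals of the earlier neighbors of $i$ have a point in common. For a boson this point is $1$, $w_i$, or $w_i+\ell$ according as $a_i=0$, $a_i>0$, or $a_i<0$. For a fermion it is $w_i$. This remains true if some of the $\epsilon_i$ coincide and ties are broken arbitrarily.

\subsection{Commutative algebra}
Let $S:=\CC[z_1,\dots,z_n]$. A finite free $S$-module is the intersection of its localizations at the primes of height one. Thus a finite free submodule of a torsion-free module $N$ which agrees with $N$ at all such primes is equal to $N$. We also need a statement in height two.

\begin{lemma}
\label{lem:depth}
Let $M$ be the kernel of a map from a finite free $S$-module to a direct sum of modules $S/(\alpha)$, where the $\alpha$ are nonzero linear forms. Let $\varphi:M\to N$ be a map such that $N$ and $\ker\varphi$ are finite and free. If $\varphi$ is surjective at every prime of height at most two, then $\varphi$ is surjective.
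\end{lemma}

\begin{proof}
Suppose not, and localize at a minimal prime $\pp$ of the support of the cokernel. The height of $\pp$ is at least three, so the local cohomology $H^i_\pp$ of a free module vanishes for $i\leq2$. The functor $H^0_\pp$ vanishes on submodules of $\bigoplus S/(\alpha)$, so $H^1_\pp(M)=0$. Since $H^2_\pp(\ker\varphi)=0$ we get $H^1_\pp(\mathrm{im}\,\varphi)=0$, and hence $H^0_\pp(\mathrm{coker}\,\varphi)=0$. But the localized cokernel is nonzero of finite length, a contradiction.
\end{proof}

\subsection{Splines on graphs}
Let $\Lambda$ be the exterior algebra on $\eee_1,\dots,\eee_n$. Let $\iota_i$ be contraction with the $i^{th}$ coordinate function, and put $\iota_0:=0$ and $\partial:=\iota_1+\cdots+\iota_n$. For a graph $\Gamma$ on $\{0,\dots,n\}$, define
\begin{equation}
C(\Gamma):=\{\psi\in S\otimes\Lambda\,:\,(\iota_i-\iota_j)\psi\equiv0\bmod z_i-z_j\text{ for each edge }ij\}.
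\end{equation}
This is a chain complex under $\partial$, graded by exterior degree. We call the elements $\sum\psi_i\eee_i$ of $C_1(\Gamma)$ \emph{splines on $\Gamma$}. The ring $T(\Gamma):=H_0(C(\Gamma))$ is the quotient of $S$ by the sums $\sum\psi_i$. It is a Solomon--Terao algebra \cite{AMMN}, and its close relatives present the cohomology of regular nilpotent Hessenberg varieties \cite{AHMMS}. The next lemma is a variant of known results; compare \cite{EHNT}.

\begin{lemma}
\label{lem:graph}
If $\Gamma$ has an elimination order, then $C(\Gamma)$ is a complex of free $S$-modules with no homology in positive degrees. The products $\prod_i\prod_{c=1}^{c_i}(z_i-z_{\nu(i,c)})$ with $0\leq c_i<d_i$ form a basis of $T(\Gamma)$.
\end{lemma}

\begin{proof}
Let $v$ be the last vertex. By Newton interpolation, a spline on a clique has the form $\psi_i=P(z_i)$ for a polynomial $P$ with polynomial coefficients. Hence each spline on $\Gamma-v$ extends to $\Gamma$. The splines supported at $v$ are the multiples of $\prod_{c=1}^{d_v}(z_v-z_{\nu(v,c)})\,\eee_v$. By induction, $C_1(\Gamma)$ is free on generators of degrees $d_1,\dots,d_n$. The inclusion $\wedge^pC_1(\Gamma)\subseteq C_p(\Gamma)$ is an equality at primes of height one, where at most one edge matters, so it is an equality. Thus $C(\Gamma)$ is the Koszul complex of $n$ forms of degrees $d_1,\dots,d_n$.

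We claim that the stated products span the quotient of $S$ by the sums $\sum\lambda_i\psi_i$, for any positive weights $\lambda_i$. In this quotient $\prod_{c=1}^{d_v}(z_v-z_{\nu(v,c)})=0$. Filter by the ideals generated by the initial subproducts. Each layer is cyclic and is killed by $z_v-z_j$ for some neighbor $j$ of $v$. We have $\psi_v\equiv\psi_j$ modulo $z_v-z_j$, and splines on $\Gamma-v$ extend. So the layer is a quotient of the corresponding ring for $\Gamma-v$, with $\lambda_j$ replaced by $\lambda_j+\lambda_v$ if $j\neq0$. The claim follows by induction.

If some $d_i$ is zero, then $T(\Gamma)=0$ and the Koszul complex is exact. Otherwise $T(\Gamma)$ is finite-dimensional, so the $n$ forms are a regular sequence and $\dim T(\Gamma)=\prod d_i$.
\end{proof}

\begin{lemma}
\label{lem:graph-symmetry}
In the setting of Lemma~\ref{lem:graph}, suppose $[n]$ is divided into classes $L$, each consecutive in the elimination order, such that $G=\prod_L\symm_L$ acts by automorphisms of $\Gamma$. Let $d_L$ be the number of neighbors of $L$ which precede $L$. The subspace of $T(\Gamma)$ which is antisymmetric in every class that is a clique and symmetric in every class without edges has Hilbert series
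\[
\prod_{L\text{ a clique}}q^{\binom{|L|}2}\cdot\prod_L\qbin{d_L+|L|-1}{|L|}_q .
\]
\end{lemma}

\begin{proof}
Filter $C_1(\Gamma)$ by restriction to initial unions of classes. Let $P(\xi)=\prod_j(\xi-z_j)$, where $j$ runs over the neighbors preceding $L$. If $L$ is a clique, its layer is free on the invariant elements $\sum_{i\in L}z_i^cP(z_i)\eee_i$ for $0\leq c<|L|$. If $L$ has no edges, its layer is free on the elements $P(z_i)\eee_i$ for $i\in L$, which $G$ permutes.

The Koszul complex now shows that the graded character of $T(\Gamma)$ is a product over the classes. A clique contributes the character of $\CC[z_i:i\in L]$ times $\prod_{c=0}^{|L|-1}(1-q^{d_L+c})$. A class without edges contributes the character of $\CC[z_i:i\in L]/(z_i^{d_L}:i\in L)$. Take antisymmetric and symmetric parts, respectively.
\end{proof}

\section{The Spline Complex and Its Filtration}
\label{sec:Filtration}

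Define a chain complex of $S$-modules, again with differential $\partial$, by
\begin{equation}
C:=\{\psi\in\Omega_n\otimes\Lambda\,:\,(\iota_i-\iota_j)\psi\in\dd_{ij}\otimes\Lambda\text{ for }0\leq i<j\leq n\}.
\end{equation}
We have $H_0(C)=R_W$. The diagonal subgroup of $W$ preserves every $\dd_{ij}$, so $C$ is the direct sum of its weight spaces. We fix a weight $r\in(\ZZ/\ell)^n$ and, without changing notation, replace $\Omega_n$ and $C$ by their parts of weight $r$. Then $\Omega_n$ is the free $S$-module on the $m_s$ with $a\equiv r\bmod\ell$. All states in this section satisfy this congruence.

\subsection{Leading coefficients}
We first write the congruences in coordinates. Let $\rho(a,0):=1$ for $|a|<\ell$, let $\rho(a,1):=1$ for $0<a<\ell$, and let $\rho:=0$ otherwise. Let $\gamma(a,b):=\max(0,b-a)$, so that
\[
m(a,b)=x^a\,(\theta/x)^b\,(xy)^{\gamma(a,b)}.
\]
We abbreviate $\rho_i(s):=\rho(a_i,b_i)$ and $\gamma_{ij}(s):=\gamma(a_i,b_i)+\gamma(a_j,b_j)$. Note that $\rho_i(s)=1$ exactly when $0i$ is an edge of $\Gamma_s$.

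For $1\leq i<j\leq n$, an \emph{$ij$-family} is a maximal set of states which agree outside $\{i,j\}$, have a common value of $a_i+a_j$, and have a common value of $b_i+b_j$ equal to $0$ or $1$. Let $f=\sum_sf_sm_s$ with $f_s\in S$.
\begin{itemize}
\item We have $f\in\dd_{0i}$ if and only if $z_i^{\rho_i(s)}$ divides $f_s$ for all $s$.
\item We have $f\in\dd_{ij}$ if and only if every $ij$-family $\mathcal F$ satisfies
\begin{equation}
\label{eq:family}
\sum_{s\in\mathcal F}\pm z_i^{\gamma_{ij}(s)}f_s\equiv0\mod z_i-z_j,
\end{equation}
where the signs come from reordering the $\theta$-variables.
\end{itemize}
The first statement is immediate. For the second, a weight vector lies in $\dd_{ij}$ as soon as it vanishes under $(x_j,y_j,\theta_j)\mapsto(x_i,y_i,\theta_i)$. This substitution kills $m_s$ when $b_i=b_j=1$, and it identifies the remaining monomials up to signs and powers of $z_i$ exactly along the families.

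The \emph{energy} of a state is
\begin{equation}
E(s):=\sum_{i=1}^n\big(w_i-b_i\ell/2\big)^2 .
\end{equation}
Only finitely many states have energy below a given bound. In the next lemma the $\epsilon_i$ may coincide.

\begin{lemma}
\label{lem:family}
Let $\mathcal F$ be an $ij$-family.
\begin{enumerate}
\item The states of least energy in $\mathcal F$ are those for which $ij$ is an edge. If $\epsilon_i\neq\epsilon_j$ there is exactly one. If $\epsilon_i=\epsilon_j$ and $r_i=r_j$ they form one orbit under the transposition $(i\,j)$.
\item If $\epsilon_i\neq\epsilon_j$, the state of least energy minimizes both $\gamma_{ij}$ and $\gamma_{ij}+\rho_i+\rho_j$ on $\mathcal F$, and it maximizes $\min(w_i,w_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For two bosons, $D=w_i-w_j$ runs over a coset of $2\ell\ZZ$. The energy is $D^2/2$ plus a constant, and $ij$ is an edge when $|D|\leq\ell$. For a boson and a fermion, let $D$ be the position $w$ of the fermion minus that of the boson. Then $D$ runs over $D_0+2\ell\ZZ$ or $-D_0+2\ell\ZZ$ for some $D_0$, according to which index is the fermion. The energy is $(D-\ell/2)^2/2$ plus a constant, and $ij$ is an edge when $0\leq D\leq\ell$. The assertions follow.

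(2) If $ij$ is not an edge, one of the following moves applies to the two entries of the state. In each case the entry further to the right is written first.
\begin{itemize}
\item $(a,0),(a',1)\mapsto(a,1),(a',0)$, where $a\geq a'$.
\item $(a,1),(a',0)\mapsto(a-\ell,0),(a'+\ell,1)$, where the positions differ by more than $\ell$.
\item $(a,0),(a',0)\mapsto(a-\ell,0),(a'+\ell,0)$, where the positions differ by more than $\ell$.
\end{itemize}
In the last two cases $a\geq a'+\ell$. Each move lowers the energy and does not lower $\min(w_i,w_j)$.

Let $g$ be $\gamma$ or $\gamma+\rho$, and put $\delta(a):=g(a,1)-g(a,0)$ and $\kappa(a):=g(a-\ell,0)-g(a,1)$. The three moves change the sum of the two values of $g$ by
\[
\delta(a)-\delta(a'),\qquad\kappa(a)-\kappa(a'+\ell),\qquad(\delta+\kappa)(a)-(\delta+\kappa)(a'+\ell).
\]
It therefore suffices to see that $\delta$ and $\kappa$ are weakly decreasing. For $g=\gamma$, the function $\delta$ is the indicator of $a\leq0$, while $\kappa(a)$ equals $\ell-1$, $\ell-a$, or $0$ according as $a\leq0$, $0<a<\ell$, or $a\geq\ell$. For $g=\gamma+\rho$, the function $\delta$ is the indicator of $a\leq-\ell$, and $\kappa$ is as before except that $\kappa(a)=1$ for $\ell\leq a<2\ell$. Since $\ell\geq2$, all four functions are weakly decreasing.
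\end{proof}

The ordered graphs $\Gamma_s$ depend only on the relative order of the $\epsilon_i$. For the rest of this section we may therefore assume that $1,\epsilon_1,\dots,\epsilon_n$ are linearly independent over $\QQ$. Distinct states then have distinct energies.

Let $C_{\leq s}$ and $C_{<s}$ be the subcomplexes of $C$ supported on states of energy at most $E(s)$ and less than $E(s)$. Taking the coefficient of $m_s$ gives a map of complexes
\begin{equation}
\varphi_s:C_{\leq s}\longrightarrow C(\Gamma_s)
\end{equation}
with kernel $C_{<s}$. Indeed, if $ij$ is an edge of $\Gamma_s$ with $i,j>0$, then every other member of the $ij$-family of $s$ has larger energy, so \eqref{eq:family} has only one term. We aim to show that $\varphi_s$ is surjective.

\subsection{Two and three indices}
We begin with the cases that will appear after localization.

\begin{lemma}
\label{lem:rank-two}
If $n\leq2$, then $\varphi_s$ is surjective.
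\end{lemma}

\begin{proof}
If $n=1$, or if $12$ is an edge, or if both indices are fermions, then $m_s\cdot C(\Gamma_s)\subseteq C$. Otherwise $C(\Gamma_s)$ has basis
\[
1,\qquad z_1^{\rho_1(s)}\eee_1,\qquad z_2^{\rho_2(s)}\eee_2,\qquad z_1^{\rho_1(s)}z_2^{\rho_2(s)}\,\eee_1\wedge\eee_2 .
\]
The first element lifts to $m_s$. Let $s'$ be the state of least energy in the $12$-family of $s$, and let $\eta:=\gamma_{12}(s)-\gamma_{12}(s')$. Lemma~\ref{lem:family} gives
\[
\eta\geq0\qquad\text{and}\qquad \eta':=\eta+\rho_1(s)+\rho_2(s)-\rho_1(s')-\rho_2(s')\geq0 .
\]
By \eqref{eq:family}, the last element lifts to
\[
\big(z_1^{\rho_1(s)}z_2^{\rho_2(s)}m_s-z_1^{\eta'+\rho_1(s')}z_2^{\rho_2(s')}m_{s'}\big)\,\eee_1\wedge\eee_2 .
\]
Choose $j\in\{1,2\}$ with $\rho_j(s')$ minimal. For $i=1,2$ we have $\eta+\rho_i(s)\geq\rho_j(s')$: this follows from $\eta\geq0$ if $\rho_j(s')=0$, and from $\eta'\geq0$ if $\rho_1(s')=\rho_2(s')=1$. So the middle elements lift to $z_i^{\rho_i(s)}m_s\eee_i-z_j^{\eta+\rho_i(s)}m_{s'}\eee_j$.
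\end{proof}

\begin{lemma}
\label{lem:rank-three}
If $n=3$, then $\varphi_s$ becomes surjective after inverting $z_1z_2z_3$.
\end{lemma}

\begin{proof}
After inverting the $z_i$ the congruences involving $0$ disappear, so we delete the vertex $0$ from all graphs. Put $X=x^\ell$ and $\vartheta=\theta/x$. Choose a real number below the three positions $w_i$ of $s$, and consider only those states whose positions all exceed it. Up to units, and after removing a common monomial factor in the $x_i$, their monomials are exactly the monomials of $Q^{\otimes3}$, where $Q:=\CC[X]\otimes\wedge\{\vartheta\}$.

Identify $\Lambda$ with $\wedge\{\zeta_1,\zeta_2,\zeta_3\}$ so that $\iota_i$ is multiplication by $\zeta_i$. An element is killed by $\iota_i-\iota_j$ exactly when it vanishes at $\zeta_i=\zeta_j$. For a free supercommutative algebra $A$ and a graph $\Gamma$ on $\{1,2,3\}$, let $J_\Gamma(A)\subseteq A^{\otimes3}$ consist of the elements vanishing on the $ij$-diagonal for every edge $ij$. Let $B:=\CC[z]\otimes\wedge\{\zeta\}$ and let $\triangle$ be the complete graph. Then $C(\Gamma)=J_\Gamma(B)$, and the elements of $J_\triangle(Q\otimes B)$ satisfy the congruences defining $C$.

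Filtering by energy gives an inclusion
\begin{equation}
\label{eq:three}
\gr\,J_\triangle(Q\otimes B)\subseteq\bigoplus_{s'}J_{\Gamma_{s'}}(B),
\end{equation}
where $s'$ runs over the monomials of $Q^{\otimes3}$. It suffices to prove equality. We give every variable degree one and compare Hilbert series.

Let $h_A$ be the Hilbert series of $A$, and let $g_A$ be that of its space of generators. Use the differences of the coordinates along the edges of a spanning forest as new variables. If $\Gamma$ has $0$, $1$, $2$, or $3$ edges, we find that the Hilbert series of $J_\Gamma(A)$ is
\[
h_A^3,\qquad h_A^3-h_A^2,\qquad h_A^3-2h_A^2+h_A,\qquad h_A^3-3h_A^2+(2+g_A)h_A,
\]
respectively. For the last formula, note that $J_\triangle(A)$ is the tensor product of $A$ with the kernel of multiplication $A_+\otimes A_+\to A_+^2$.

Now count states by their degrees in $Q^{\otimes3}$. For each pair $ij$, the families which meet our set of states correspond to the monomials of $Q^{\otimes2}$. By Lemma~\ref{lem:family}, each contains exactly one state with the edge $ij$, and this state belongs to our set. So the generating function for states with a marked edge is $3h_Q^2$.

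List all available positions as $p_0<p_1<\cdots$, so that $p_{c+3}=p_c+\ell$. A state occupies three positions whose subscripts are distinct modulo $3$. Two of them are adjacent when their subscripts differ by at most $2$ and the left one is a boson. A connected graph can therefore occur in only two ways.
\begin{itemize}
\item The positions are $p_c,p_{c+1},p_{c+2}$ and the first is a boson. The $X$-degree is $c$. The graph is a triangle if the second is a boson, and a path otherwise.
\item The positions are $p_c,p_{c+2},p_{c+4}$ and the first two are bosons. The $X$-degree is $c+1$, and the graph is a path.
\end{itemize}
Thus triangles have generating function $h_Q$ and paths have generating function $g_Qh_Q$. The right side of \eqref{eq:three} has Hilbert series
\[
h_Q^3h_B^3-3h_Q^2h_B^2+g_Qh_Qh_B+(2+g_B)h_Qh_B ,
\]
which is the Hilbert series of $J_\triangle(Q\otimes B)$.
\end{proof}

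\subsection{The basis}
We now pass to arbitrary $n$.

\begin{proposition}
\label{prop:filtration}
For every state $s$, the map $\varphi_s$ induces an isomorphism $C_{\leq s}/C_{<s}\cong C(\Gamma_s)$. In particular, $C$ is a resolution of $R_W$ by free $S$-modules.
\end{proposition}

\begin{proof}
We induct on the energy of $s$. By induction and Lemma~\ref{lem:graph}, both $C_{<s}$ and $C(\Gamma_s)$ are finite and free. By Lemma~\ref{lem:depth}, it is enough to prove that $\varphi_s$ is surjective at a prime $\pp$ of height at most two.

Partition $\{0,\dots,n\}$ into blocks by putting $i$ and $j$ together when $z_i-z_j\in\pp$. Every block has at most three elements. In $S_\pp$, the congruences between different blocks are vacuous, and $z_i$ is a unit unless $i$ lies in the block of $0$.

Both $\Omega_n\otimes\Lambda$ and $S\otimes\Lambda$ are tensor products over the blocks, and the congruences within a block involve only the corresponding factor. So $C(\Gamma_s)_\pp$ is generated by products of elements, one for each block, which satisfy the congruences of that block. Lemmas~\ref{lem:rank-two} and~\ref{lem:rank-three} lift each factor. Energy is additive over the blocks, so the product of the lifts lies in $(C_{\leq s})_\pp$ and has the required leading coefficient.

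The last assertion follows because each $C(\Gamma_s)$ is free and has no homology in positive degrees.
\end{proof}

The long exact sequences in homology now show that $R_W$ has a filtration with layers $m_s\cdot T(\Gamma_s)$. Together with Lemma~\ref{lem:graph}, this gives the basis and the Hilbert series in Theorem~\ref{thm:main}. We prove \eqref{eq:dimension} in the next section.

\section{Characters and Enumeration}
\label{sec:Characters}

\subsection{The graded character}
Let $\beta$ be a set partition of $[n]$, and suppose that the weight $r$ is constant on its blocks. Let $\symm_\beta$ be the Young subgroup. For a $W$-module $V$, let $V^{\beta,r}$ be the space of vectors of weight $r$ which are antisymmetric under $\symm_\beta$. The dimensions of these spaces determine $V$. Indeed, they are the pairings of its Frobenius image with the products of elementary symmetric functions in $\ell$ alphabets.

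In this subsection we choose the $\epsilon_i$ so that $\epsilon_i=\epsilon_j$ exactly when $i$ and $j$ lie in the same block. The \emph{classes} of a state are the maximal sets $L\subseteq[n]$ of indices with the same interval \eqref{eq:intervals}. Define $d_L$ as in Lemma~\ref{lem:graph-symmetry}.

\begin{theorem}
\label{thm:character}
The Hilbert series of $R_W^{\beta,r}$ is
\begin{equation}
\label{eq:character}
\sum_s\wt(s)\prod_{L\text{ bosonic}}(qt)^{\binom{|L|}2}\prod_L\qbin{d_L+|L|-1}{|L|}_{qt},
\end{equation}
where $s$ runs over representatives of the $\symm_\beta$-orbits of states of weight $r$.
\end{theorem}

\begin{proof}
Energy is now $\symm_\beta$-invariant. Filter $C$ by energy, and let $M$ be the layer at a value $E_0$. The sets $\{E<E_0\}$ and $\{E\leq E_0\}$ remain initial segments for the energy order after a small generic perturbation of the $\epsilon_i$. So $M$ is free by Proposition~\ref{prop:filtration}.

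Let $N\subseteq\bigoplus_{E(s)=E_0}m_s\cdot S\otimes\Lambda$ be the submodule defined by the congruences for the pairs $0i$, together with the congruences \eqref{eq:family} on $(\iota_i-\iota_j)\psi$ for those $ij$-families whose least energy is $E_0$. Then $M\subseteq N$. At a prime of height one, at most one pair matters. If this pair is $ij$ with $i,j>0$, then $z_i$ is a unit, and the congruence for a family of smaller least energy can be met by adjusting the coefficient of a lower state. So $M$ and $N$ agree in height one, and hence $M=N$.

An antisymmetric element $\psi$ of $N$ is determined by one term $fm_s$ for each orbit, and this term is antisymmetric under the stabilizer $\prod_L\symm_L$. We claim that the congruences say exactly that $f\in C(\Gamma_s)$. This is clear for a family with one state of least energy. By Lemma~\ref{lem:family}, the only other possibility is that there are two, namely $s$ and $\tau s$ with $\tau=(i\,j)\in\symm_\beta$. Their contribution to $(\iota_i-\iota_j)\psi$ is
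\[
(\iota_i-\iota_j)\big(fm_s-\tau(fm_s)\big)=g+\tau g,\qquad\text{where }g:=(\iota_i-\iota_j)fm_s .
\]
The transposition $\tau$ acts trivially on $(\iota_i-\iota_j)\Lambda$ and on the $ij$-diagonal. So the congruence says that $2g$ vanishes on this diagonal, which is the condition imposed by the edge $ij$. This proves the claim.

The antisymmetric part of $M$ is therefore the sum, over orbits, of the parts of $m_s\cdot C(\Gamma_s)$ which are antisymmetric under $\prod_L\symm_L$. These complexes have no homology in positive degrees. A bosonic class is a clique, and $m_s$ is symmetric in it. A fermionic class has no edges, and $m_s$ is antisymmetric in it. Lemma~\ref{lem:graph-symmetry} finishes the proof.
\end{proof}

\subsection{Tours}
To evaluate these sums we use an insertion argument of the kind applied to square paths in \cite{Sergel}. A \emph{tour} of a state is a listing of $U_1,\dots,U_n$, preceded and followed by $U_0$, such that $\min U'\leq\max U$ whenever $U'$ immediately follows $U$. Identical intervals are not distinguished. We view a tour as a closed walk which crosses each interval to the right and moves left between consecutive intervals.

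\begin{lemma}
\label{lem:tours}
If the $\epsilon_i$ are distinct, or if $s$ has no fermions, then $s$ has $\prod_L\binom{d_L+|L|-1}{|L|}$ tours.
\end{lemma}

\begin{proof}
Insert the classes in the elimination order. Deleting the last class from a tour leaves a tour, and there are $d_L$ places at which a class $L$ may be inserted, for the following reasons.
\begin{itemize}
\item If $L$ is bosonic with $a=0$, all intervals present contain $1$, and every place is allowed.
\item If $L$ is bosonic with $a>0$, its interval begins to the right of the beginning of every interval present. It may be placed directly after exactly those intervals which it meets.
\item If $L$ is bosonic with $a<0$, its interval ends to the left of the end of every interval present. It may be placed directly before exactly those intervals which it meets.
\item A fermion may be placed wherever the walk passes its position moving left. The walk passes this position equally often in the two directions.
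\end{itemize}
Inserting a class amounts to choosing a multiset of $|L|$ allowed places.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dimension}]
Fix a set of $k$ fermions and let $H:=\ell(n-k)+\ell-1$ be the total length of the intervals. By Lemma~\ref{lem:tours}, we must show that the states with these fermions have $H^n$ tours in all.

In a tour, let $\tau_i\in[0,H]$ be the distance traveled leftwards between leaving $U_0$ and reaching $U_i$, and let $k_i$ be the number of bosons listed before $i$. Then $w_i=\ell+\ell k_i-\tau_i$. Thus $v_i:=H-\tau_i-\epsilon_i$ belongs to $\{0,1,\dots,H-1\}$, and
\begin{equation}
\label{eq:word}
a_i=v_i+\ell k_i+\ell-H .
\end{equation}
Conversely, any word $v\in\{0,\dots,H-1\}^n$ determines the $\tau_i$. These determine the order of the listing, and \eqref{eq:word} then determines the state. So tours are in bijection with words.
\end{proof}

\begin{corollary}
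\label{cor:haiman}
Let $H=\ell n+\ell-1$ and $N=\ell\binom{n+1}2-n$, and grade $R_W^0$ by $\deg_x-\deg_y+N$. As graded $W$-modules,
\[
R_W^0\cong\det\otimes\ \CC[x_1,\dots,x_n]/(x_1^H,\dots,x_n^H).
\]
\end{corollary}

\begin{proof}
Put $u=0$ and $t=q^{-1}$ in \eqref{eq:character}. By Lemma~\ref{lem:tours}, the result counts tours by $\sum a_i$. The bijection above matches these tours with choices of a multiset of values $v_i$ for each block of $\beta$. By \eqref{eq:word} we have $v_i+1\equiv r_i\bmod\ell$ and $\sum v_i=\sum a_i+N$. The same multisets index a homogeneous basis of the $(\beta,r)$-part of the right side.
\end{proof}

\begin{corollary}
\label{cor:faces}
The part of $R_W^{n-k}$ of $y$-degree zero has dimension
\[
\sum_{j=0}^k(-1)^{k-j}\binom kj(\ell j+\ell-1)^n .
\]
For $\ell=2$, the ideals $K_W$ and $I_W$ agree in $y$-degree zero.
\end{corollary}

\begin{proof}
This space has a basis consisting of the $m_s$ with $k$ bosons, all $a_i\geq b_i$, and all $d_i>0$. If the bosons have positions $p_1<\cdots<p_k$ and $p_0:=0$, these conditions say that every gap $p_j-p_{j-1}$ lies in $(0,\ell)$ and that every fermion lies in $(1,p_k+\ell)$. The number of such states is a dimension, so it does not depend on the distinct $\epsilon_i$. Averaging over $\epsilon\in(0,1)^n$ turns it into the volume
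\[
\frac{n!}{(n-k)!}\int_{[0,\ell]^k}(\ell-1+\xi_1+\cdots+\xi_k)^{n-k}\,d\xi ,
\]
which is the stated finite difference.

For $\ell=2$, this number counts the $k$-dimensional cones of the type B Coxeter fan. By Bhattacharya's theorem \cite{Bhattacharya}, that is also the dimension of the type B superspace coinvariant ring in $\theta$-degree $n-k$.
\end{proof}

\section{The $q,t$-Catalan Numbers}
\label{sec:Catalan}

In this section there are no fermions, all $\epsilon_i$ are equal, and $r=(1,\dots,1)$. The antisymmetric vectors of weight $r$ are exactly the $\det$-isotypic vectors. The classes of a state are the nonempty sets among
\[
L_j:=\{i\,:\,a_i=\ell j+1\},\qquad j\in\ZZ .
\]
In $\Gamma_s$, two indices are adjacent when their levels $j$ differ by at most one, and $0$ is adjacent to $L_0\cup L_{-1}$. For these states the relations of $T(\Gamma_s)$ can be lifted using invariants alone.

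\begin{lemma}
\label{lem:invariant-lifts}
If $\psi$ is a spline on $\Gamma_s$, then $(\partial\psi)\cdot m_s$ is congruent modulo $I_W$ to an $S$-linear combination of monomials $m_{s'}$ with $E(s')<E(s)$.
\end{lemma}

\begin{proof}
Working outwards from the clique $\{0\}\cup L_0\cup L_{-1}$, we see that the splines on $\Gamma_s$ are generated by those of the following two kinds.
\begin{itemize}
\item $\sum_{i=1}^nz_i^c\,\eee_i$ for $c\geq1$.
\item $\sum_{i\in Y}P(z_i)\eee_i$, where $P(\xi)=\xi^c\prod_{i\in L}(\xi-z_i)$ with $c\geq0$. Here either $j\geq1$, $Y=\bigcup_{j'\geq j}L_{j'}$, and $L=L_{j-1}$, or else $j\leq-2$, $Y=\bigcup_{j'\leq j}L_{j'}$, and $L=L_{j+1}$.
\end{itemize}
For the first kind, $\partial\psi$ is an invariant. For the second kind, let $X_i:=x_i^\ell$ if $j\geq1$ and $X_i:=y_i^\ell$ if $j\leq-2$. Write $X_Z:=\prod_{i\in Z}X_i$ and $p:=|Y|$. Since $P(z_i)=0$ for $i\in L$, we have
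\begin{equation}
\label{eq:relation}
\sum_{\substack{Z\subseteq[n]-L\\|Z|=p}}X_Z\sum_{i\in Z}P(z_i)
=\sum_{k=1}^p(-1)^{k-1}e_{p-k}(X_i:i\notin L)\sum_{i=1}^nX_i^kP(z_i),
\end{equation}
where $e_{p-k}$ is an elementary symmetric polynomial. Expanding $P$ shows that the right side lies in $I_W$.

The monomial $X_Y$ divides $m_s$. Write $m_s/X_Y=m_{s''}$ and multiply \eqref{eq:relation} by $m_{s''}$. The term $Z=Y$ becomes $(\partial\psi)m_s$. A general term is an $S$-multiple of the monomial of the state obtained from $s''$ by moving $Z$ one level up if $j\geq1$, or one level down if $j\leq-2$.

Suppose $j\geq1$. The energy of this state is a constant plus $2\ell\sum_{i\in Z}a''_i$. In $s''$, the indices in $Y$ have level at least $j-1$, while the other indices outside $L$ have level at most $j-2$. So $Z=Y$ is the unique term of greatest energy. The case $j\leq-2$ is symmetric.
\end{proof}

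\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
Filter the weight $r$ part of the coinvariant ring by energy. By Lemma~\ref{lem:invariant-lifts}, each layer is an $\symm_n$-equivariant quotient of the sum of the spaces $m_s\cdot T(\Gamma_s)$ of that energy. By Lemma~\ref{lem:graph-symmetry}, $\Cat(W;q,t)$ is coefficientwise at most the expression \eqref{eq:character} for $\beta=\{[n]\}$ and $u=0$. The coinvariant ring surjects onto $R_W^0$, so Theorem~\ref{thm:character} gives the opposite inequality.

It remains to expand this expression. The sequences of levels of the tours are exactly the elements $\pi\in\mathcal P_n$, and $\wt(s)=q^{\area^+(\pi)}t^{\area^-(\pi)}$. Follow the insertion procedure of Lemma~\ref{lem:tours}. The pairs within a class $L$ contribute $\binom{|L|}2$ to $\dinv$. An element of $L$ forms $0,1,\dots,d_L-1$ further $\dinv$ pairs with the elements already present, each value occurring for exactly one of the $d_L$ allowed places. Therefore
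\[
\sum_{\pi\text{ a tour of }s}(qt)^{\dinv(\pi)}=\prod_L(qt)^{\binom{|L|}2}\qbin{d_L+|L|-1}{|L|}_{qt},
\]
and summing over the orbits of states completes the proof.
\end{proof}

Combining this with Corollary~\ref{cor:haiman} gives $q^N\Cat(W;q,q^{-1})=\qbin{2n}{n}_{q^\ell}$, which was also conjectured in \cite{Stump}.

\section{Conclusion}
\label{sec:Conclusion}

We have determined the quotient $R_W$, but not the full ring $\Omega_n/I_W$, which is strictly larger already for $B_4$. In type B, the ring $R_W^0$ and Gordon's ring are quotients of the diagonal coinvariant ring with the same singly graded character. We have not shown that their ideals coincide.

\begin{problem}
Is $R_W^0$ equal to the quotient constructed in \cite{Gordon} for $\ell=2$, and to that of \cite{Griffeth} in general?
\end{problem}

Stump's conjectures also include a Fuss parameter and the groups $G(\ell,\ell,n)$. Neither is treated here. Since Lemma~\ref{lem:depth} does not depend on $n$, one can hope to approach them through analogues of Lemmas~\ref{lem:rank-two} and~\ref{lem:rank-three}.

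Theorem~\ref{thm:character} equates a module with a combinatorial sum. The type A theory has two further sides, a Macdonald eigenoperator and a variety.

\begin{problem}
Express \eqref{eq:character} in terms of wreath Macdonald polynomials. Find spaces, analogous to the $X_{n,k}$ of \cite{PR,CMR}, whose cohomology realizes $R_W^{n-k}$.
\end{problem}

\end{document}
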